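# Stable limit laws for random walks in moving average environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_t)$ be a nearest-neighbour random walk on $\mathbb Z$ in a random environment whose log-odds form an infinite moving average with negative mean. Assuming that the coefficients are absolutely summable with nonzero sum, and that the noise is nonlattice with finite exponential moments, we prove the Kesten–Kozlov–Spitzer stable limit laws for every index $\kappa\in(0,2)$. No mixing or regeneration is required. The norming of the hitting times is regularly varying, but in general it is not of order $n^{1/\kappa}$. For nonnegative coefficients, the classical norming is correct if and only if the coefficients have a finite first moment, and the walk is slower than any power of time if they are not summable.

## 1. Introduction

Let $\varepsilon$ and $\varepsilon_j$, $j\in\mathbb Z$, be i.i.d. nondegenerate centered random variables with $\Lambda(\theta):=\log\mathbb Ee^{\theta\varepsilon}<\infty$ for all $\theta\in\mathbb R$. Fix $a>0$ and a square summable sequence $(c_j)_{j\in\mathbb Z}$, and put
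$$\xi_x:=-a+\sum_{j\in\mathbb Z}c_{x-j}\varepsilon_j,\qquad \omega_x:=(1+e^{\xi_x})^{-1},\qquad x\in\mathbb Z .$$
Given $\omega$, let $(X_t)_{t\in\mathbb N_0}$ be the Markov chain started at $0$ which jumps from $x$ to $x+1$ with probability $\omega_x$ and to $x-1$ otherwise. We write $\mathbb P$ for the joint (annealed) law and $T_n$ for the hitting time of $n$. Intervals are intervals of integers, and
$$S_I:=\sum_{x\in I}\xi_x,\qquad S_k:=S_{[1,k]} .$$
The environment is stationary and ergodic with $\mathbb E\xi_0<0$. Hence [1, 15] $X_t\to\infty$ and $X_t/t\to v$ a.s., where
$$1/v=\mathbb ET_1=1+2\sum_{k\ge1}\mathbb Ee^{S_k}\in(1,\infty].\tag{1.1}$$

For i.i.d. environments with $\mathbb Ee^{\kappa\xi_0}=1$ and $\kappa\in(0,2)$, Kesten, Kozlov and Spitzer [11] proved that $T_n$, centered and divided by $n^{1/\kappa}$, converges to a $\kappa$-stable law. Enriquez, Sabot and Zindy [10] identified its scale for $\kappa<1$ through the deep valleys of the potential. We are interested in the question of how far this theorem extends to correlated environments, and we answer it for moving averages with short memory.

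The extensions of [11] known to us rest on regeneration. The closest one is due to Mayer-Wolf, Roitershtein and Zeitouni [12]. It treats functions of a Markov chain which is either finite or has an iterated kernel bounded above and below by multiples of one measure. In that setting $\log\mathbb Ee^{\kappa S_k}$ is bounded in $k$, and the norming remains $n^{1/\kappa}$. Sparse environments built on a renewal process are treated in [7]. For more general environments, Roitershtein [13] obtained a limit theorem on the logarithmic scale. Correlated Gaussian environments are studied in [4] in the centered case. In our setting $\log\mathbb Ee^{\kappa S_k}$ may be unbounded, and the environment need not be strongly mixing.

## 2. Main results

We first introduce the objects which enter the statement and its proof.

### 2.1. Hitting times and squared Gaussian sums

Let $U_i$ be the number of jumps from $i$ to $i-1$ before time $T_n$. Then $T_n=n+2\sum_{i<n}U_i$, and $\sum_{i\le0}U_i$ is bounded in $n$ by an a.s. finite random variable. We have $U_n=0$. For $1\le i<n$, given $\omega$ and $U_{i+1},\dots,U_n$, the variable $U_i$ is a sum of $U_{i+1}+1$ independent geometric variables on $\mathbb N_0$ with mean $e^{\xi_i}$, see [11, 12].

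Equivalently, $U_i$ is Poisson with a random parameter $G_i$, where $e^{-\xi_i}G_i$ is gamma distributed with shape $U_{i+1}+1$. Let $\zeta_j$, $j\in\mathbb Z$, be independent standard complex Gaussian variables ($\mathbb E|\zeta_j|^2=1$), independent of the environment. A gamma variable with shape $1+\mathrm{Poisson}(w)$ has the law of $|\sqrt w+\zeta_0|^2$, for both have Laplace transform $(1+s)^{-1}e^{-ws/(1+s)}$. By rotation invariance, given $\omega$,
$$(G_i)_{1\le i<n}\overset{d}{=}(|R_i|^2)_{1\le i<n},\qquad R_i:=\sum_{j=i}^{n-1}e^{S_{[i,j]}/2}\zeta_j .\tag{2.1}$$
This is a discrete form of the Ray–Knight theorem.

### 2.2. The environment at the two ends of a high ascent

Suppose that $\sum|c_j|<\infty$ and $\sum c_j=1$, and that $\lambda(\theta):=\Lambda(\theta)-a\theta$ has a positive zero $\kappa$. By strict convexity, $\lambda<0$ on $(0,\kappa)$. Put
$$\mu:=\lambda'(\kappa)>0,\qquad\sigma^2:=\lambda''(\kappa),\qquad c_I(j):=\sum_{x\in I}c_{x-j}\quad(I\subset\mathbb Z).$$
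For a bounded $f:\mathbb Z\to\mathbb R$, let $\mathbb Q_f$ be the law under which the $\varepsilon_j$ are independent with distributions $e^{f(j)y-\Lambda(f(j))}\mathbb P\{\varepsilon\in dy\}$.

Define the potential by $V(0)=0$ and $V(x)-V(x-1)=\xi_x$. Let $(A_p)_{p\in\mathbb Z}$ have the law of $-V$ under $\mathbb Q_{\kappa c_{[1,\infty)}}$. Let $(B_q)_{q\in\mathbb Z}$ be independent of it and have the law of $V$ under $\mathbb Q_{\kappa c_{(-\infty,0]}}$. These sequences describe the potential near the bottom and near the top of a high ascent. Set
$$C_*:=\Gamma(1+\kappa)\;\mathbb E\frac{(\sum_pe^{A_p})^\kappa}{\sum_pe^{2A_p}}\;\mathbb E\frac{(\sum_qe^{B_q})^\kappa}{\sum_qe^{2B_q}} .$$
The norming is defined by
$$g(u):=\sum_{k\ge1}\mathbb P\{S_k>u\},\qquad b_n:=\inf\{b\ge1: n\,g(\log b)\le1\}.$$
Finally, for real $k>0$, put
$$\Theta(k):=\sum_jc_j(|j|\wedge k),\qquad \Delta(k):=\sum_j|c_j|(|j|\wedge k).$$
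The function $\Delta$ is nondecreasing and concave, and $\Delta(k)=o(k)$.

### 2.3. Main result

Let $\mathcal S$ be a $\kappa$-stable random variable with
$$\log\mathbb Ee^{\mathrm it\mathcal S}=2^\kappa C_*\int_0^\infty\big(e^{\mathrm ity}-1-\mathrm it\,\iota(y)\big)\kappa y^{-\kappa-1}dy,$$
where $\iota(y)$ equals $0$, $y\mathbf 1_{\{y\le1\}}$ or $y$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$.

**Theorem 2.1.** *Suppose that*

- $|\mathbb Ee^{\mathrm it\varepsilon}|<1$ *for all* $t\neq0$;
- $\sum_j|c_j|<\infty$ *and* $\sum_jc_j=1$;
- $\lambda(\kappa)=0$ *for some* $\kappa\in(0,2)$.

*Then $0<C_*<\infty$, the sequence $(b_n)$ is regularly varying with index $1/\kappa$, and the following hold.*

*(a) With $d_n=0$ if $\kappa<1$, $d_n=n/v$ if $\kappa>1$, and suitable constants $d_n$ if $\kappa=1$,*
$$\frac{T_n-d_n}{b_n}\overset{d}{\to}\mathcal S,\qquad n\to\infty.\tag{2.2}$$

*(b) As $t\to\infty$,*
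$$g(\log t)X_t\overset{d}{\to}\mathcal S^{-\kappa}\quad\text{if }\kappa<1,\qquad \frac{X_t-vt}{b_t}\overset{d}{\to}-v^{1+1/\kappa}\mathcal S\quad\text{if }\kappa>1 .$$

*(c) If $\sum_j|jc_j|<\infty$, then $b_nn^{-1/\kappa}$ has a finite positive limit. Otherwise, with $k_n:=(\log n)/(\kappa\mu)$,*
$$b_n=n^{1/\kappa}\exp\big(-(a+\mu)\Theta(k_n)+o(\Delta(k_n))\big).\tag{2.3}$$

*Remark 2.2.* If all $c_j\ge0$, then $\Theta=\Delta$. By convergence of types, $T_n$ then has a nondegenerate limit under the norming $n^{1/\kappa}$, with some centering, if and only if $\sum|j|c_j<\infty$.

*Remark 2.3.* In place of regeneration we use a renewal-type theorem for $(S_k)$, marked by the environment at both ends of the ascent (Lemmas 5.2 and 5.3). It gives the tail of the time spent in one valley. To decouple different valleys we delete the coefficients that are *small*, rather than those with a large index. This produces a polynomially small error without any rate of decay for $(c_j)$. The cases $\kappa\ge2$ and lattice noise are not treated here.

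## 3. Discussion of the assumptions of Theorem 2.1

The requirement $\sum c_j=1$ only means $\sum c_j\ne0$, since a nonzero factor can be moved into $\varepsilon$. Thus the second assumption is the usual definition of short memory for moving averages. The third assumption is equivalent to $a<\Lambda(2)/2$.

The assumptions do not imply strong mixing, as the following variant of an example of Andrews [2] shows.

**Example 3.1.** Let $\varepsilon$ take three values $e_1,e_2,e_3$ with $(e_2-e_1)/(e_3-e_1)$ irrational, and let $c_j=(1-r)r^j\mathbf 1_{\{j\ge0\}}$. For small $r>0$ the value of $\xi_x$ determines all $\varepsilon_j$ with $j\le x$, and hence all $\xi_y$ with $y\le x$. So the environment is not strongly mixing, while Theorem 2.1 applies whenever $a<\Lambda(2)/2$.

For nonnegative coefficients, summability cannot be weakened at all.

**Proposition 3.2.** *If $c_j\ge0$, $\sum c_j^2<\infty$ and $\sum c_j=\infty$, then $\log T_n/\log n\to\infty$ in probability for every $a>0$. Consequently, $\mathbb P\{X_t>t^\delta\}\to0$ for every $\delta>0$.*

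*Proof.* Choose $e_0>0$ with $q:=\mathbb P\{\varepsilon\ge e_0\}\in(0,1)$, and let $k:=\lfloor\log n/(2\log(1/q))\rfloor$. Take $\lfloor(n-1)/k\rfloor$ disjoint intervals of length $k$ in $[1,n-1]$. Call such an interval $I$ good if $\varepsilon_j\ge e_0$ for all $j\in I$. The number $N$ of good intervals is binomial with $\mathbb EN\to\infty$.

The sum $O_I:=\sum_{j\notin I}c_I(j)\varepsilon_j$ is independent of the event that $I$ is good, and it has variance at most $Ck^2$. So the expected number of good intervals with $O_I<-Mk$ is at most $CM^{-2}\mathbb EN$. Hence, with probability at least $1-2CM^{-2}-o(1)$, some good interval has $O_I\ge-Mk$. For this interval,
$$S_I\ge k\Big(e_0\sum_jc_j(1-|j|/k)^+-a-M\Big),$$
and the expression in parentheses tends to $\infty$. Thus $\max_{I\subset[1,n-1]}S_I/\log n\to\infty$ in probability.

By (2.1), given $\omega$, the variable $U_{\min I}$ is geometric with mean at least $e^{S_I}$. Since $T_n\ge U_{\min I}$, the first claim follows. The second one follows from $\{X_t\ge n\}\subset\{T_n\le t\}$. ∎

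## 4. Applications

**Example 4.1 (polynomial decay).** Under the assumptions of Theorem 2.1, let $c_j=0$ for $j<0$ and $c_j\sim cj^{-\alpha}$ as $j\to\infty$, where $c\ne0$ and $\alpha>1$.

- (a) If $\alpha>2$, then $b_n\sim\mathrm{const}\cdot n^{1/\kappa}$.
- (b) If $\alpha=2$, then $b_n=n^{1/\kappa}(\log n)^{-(a+\mu)c+o(1)}$.
- (c) If $1<\alpha<2$, then
$$b_n=n^{1/\kappa}\exp\Big(-\frac{(a+\mu)c+o(1)}{(\alpha-1)(2-\alpha)}\Big(\frac{\log n}{\kappa\mu}\Big)^{2-\alpha}\Big).$$

For bounded $\varepsilon$ these environments are uniformly elliptic.

**Example 4.2 (positive speed at $\kappa=1$).** In [11, 12] the speed vanishes when $\kappa=1$. Take $\kappa=1$ in Example 4.1, with either $\alpha<2$ and $c>0$, or $\alpha=2$ and $(a+\mu)c>1$. By (5.18) below, $\log\mathbb Ee^{S_k}\sim-(a+\mu)\Theta(k)$, so the series in (1.1) converges. The walk has positive speed, and its hitting times have $1$-stable fluctuations of order $b_n=o(n)$.

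**Example 4.3 (Gaussian environments).** Let $(\xi_x)$ be stationary Gaussian with mean $-a$ and absolutely summable covariances $r(x)$. Suppose that $f(t):=\sum_xr(x)e^{\mathrm ixt}$ is strictly positive. By the Wiener–Lévy theorem, $\sqrt{f/f(0)}$ has absolutely summable Fourier coefficients $c_j$. Then $(\xi_x)$ is distributed as the corresponding moving average with $N(0,f(0))$ noise. Hence Theorem 2.1 applies whenever $a<f(0)$, with $\kappa=2a/f(0)$.

## 5. Proof of Theorem 2.1

Throughout, $C$ and $c$ denote positive constants whose values may change. For finitely supported $f$ put $\xi(f):=\sum_xf(x)\xi_x$ and $\tilde f(j):=\sum_ic_if(j+i)$. Since $\sum\tilde f=\sum f$, we have
$$\log\mathbb Ee^{\xi(f)}=\sum_j\lambda(\tilde f(j)),$$
and $\mathbb Q_{\tilde f}$ has density $e^{\xi(f)}/\mathbb Ee^{\xi(f)}$ with respect to the law of $(\varepsilon_j)$. Write $\lambda_k(\theta):=\log\mathbb Ee^{\theta S_k}$.

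The proof uses four lemmas.

**Lemma 5.1.** *Uniformly for $\theta,s$ in compact sets,*
$$\lambda_k^{(r)}(\theta)=k\lambda^{(r)}(\theta)+O(\Delta(k)),\qquad r=0,1,2,\tag{5.1}$$
*and, for finite intervals $I,J$ with $d:=|I\triangle J|$,*
$$\log\frac{\mathbb Ee^{\theta S_I+s(S_J-S_I)}}{\mathbb Ee^{\theta S_I}}=|I\setminus J|\,(\lambda(\theta-s)-\lambda(\theta))+|J\setminus I|\,\lambda(s)+O(\Delta(d)).\tag{5.2}$$

*Proof.* There are $2(|i|\wedge|I|)$ integers $j$ with $\mathbf 1_I(j+i)\ne\mathbf 1_I(j)$. Therefore
$$\|c_I-\mathbf 1_I\|_1\le2\Delta(|I|),\qquad\sum_{j\in I\triangle J}|c_I(j)-\mathbf 1_I(j)|\le2\Delta(d).\tag{5.3}$$
The function $y\mapsto y^r\lambda^{(r)}(\theta y)$ is locally Lipschitz and vanishes at $0$. This gives (5.1).

Put $\phi(x,y):=\lambda(x+y)-\lambda(x)$. The left-hand side of (5.2) is $\sum_j\phi(\theta c_I(j),s(c_J-c_I)(j))$. The main term on the right is the same sum with $\mathbf 1_I,\mathbf 1_J$ in place of $c_I,c_J$. On bounded sets,
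$$|\phi(x,y)-\phi(x',y')|\le C|y-y'|+C|y'||x-x'|.$$
Moreover, $\mathbf 1_J-\mathbf 1_I$ is a signed sum of indicators of at most two intervals of total length $d$. Now (5.2) follows from (5.3). ∎

Fix $r\in\mathbb N$ and put $A^k:=(-V(p))_{|p|\le r}$ and $B^k:=(V(k+q)-V(k))_{|q|\le r}$, so that
$$S_{[1+p,k+q]}-S_k=A^k_p+B^k_q .$$
For $u/k$ constant, results of the type (i) and (iii) below are due to Chakrabarty and Samorodnitsky [8]. We need them when $u/k$ merely converges, together with the bound (ii).

**Lemma 5.2.** *Let $k,u\to\infty$ with $u/k\to\mu$. For large $k$ the equation $\lambda_k'(\theta)=u$ has a unique solution $\theta$, and $\theta\to\kappa$. Put $p_k(u):=(2\pi\sigma^2k)^{-1/2}e^{\lambda_k(\theta)-\theta u}$.*

*(i) Let $F$ be bounded, zero for large $|x|$, and continuous almost everywhere with respect to the product of $dx$ and the law of $(A,B)$. Here $A,B$ are restricted to $[-r,r]$. Then*
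$$\frac{\mathbb EF(S_k-u,A^k,B^k)}{p_k(u)}\to\int_{\mathbb R}e^{-\kappa x}\,\mathbb EF(x,A,B)\,dx .$$

*(ii) There are $C,\gamma>0$, depending only on the model, such that for large $k$, all $x\in\mathbb R$ and all finite intervals $J$,*
$$\mathbb E\big[e^{\kappa(S_J-S_k)/2};\,x<S_k-u\le x+1\big]\le Ce^{-\theta x}p_k(u)\,e^{-\gamma|J\triangle[1,k]|}.$$

*(iii) For fixed $x$, $\mathbb P\{S_k>u+x\}\sim\kappa^{-1}e^{-\kappa x}p_k(u)$.*

*Proof.* The claims about $\theta$ follow from (5.1) and strict convexity. Let $I=[1,k]$.

(ii) Let $f:=\theta\mathbf 1_I+\frac\kappa2(\mathbf 1_J-\mathbf 1_I)$. The expectation in question is at most
$$e^{-\theta(u+x)}\,\mathbb Ee^{\xi(f)}\;\mathbb Q_{\tilde f}\{x<S_k-u\le x+1\}.$$
Since $\lambda(\theta-\kappa/2)-\lambda(\theta)\to\lambda(\kappa/2)<0$ and $\Delta(d)=o(d)$, formula (5.2) gives $\mathbb Ee^{\xi(f)}\le Ce^{\lambda_k(\theta)-\gamma|I\triangle J|}$.

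The function $\tilde f$ is uniformly bounded. So under $\mathbb Q_{\tilde f}$ the independent variables $c_I(j)\varepsilon_j$ have total variance at least $ck$, and their third absolute central moments sum to at most $Ck$. By the Berry–Esseen inequality, the last probability is at most $Ck^{-1/2}$.

(i) Let $\mathbb Q:=\mathbb Q_{\theta c_I}$. The ratio in (i) equals $\sqrt{2\pi\sigma^2k}\,\mathbb E_{\mathbb Q}[e^{-\theta(S_k-u)}F]$. We follow the Fourier argument of [6, Chapter 10]. Fix a linear form, and let $\Xi_k$ and $\Xi$ be its values at $(A^k,B^k)$ and $(A,B)$. Then $\Xi_k=\mathrm{const}+\sum_j\beta_k(j)\varepsilon_j$ with $\|\beta_k\|_1\le C$. Put $\psi_k(t):=\mathbb E_{\mathbb Q}e^{\mathrm it(S_k-u)+\mathrm i\Xi_k}$. We claim that, for every $t_0>0$,
$$\psi_k(t/\sqrt k)\to e^{-\sigma^2t^2/2}\,\mathbb Ee^{\mathrm i\Xi},\qquad|\psi_k(t)|\le e^{-ckt^2}\quad(k^{-1/2}\le|t|\le t_0,\ k\text{ large}).\tag{5.4}$$

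For fixed $j$ we have $c_I(j)\to c_{[1,\infty)}(j)$ and $c_I(k+j)\to c_{(-\infty,0]}(j)$. So, for fixed $M$, the $\varepsilon_j$ with $|j|\le M$ or $|j-k|\le M$ converge jointly in law to the corresponding noise variables of $A$ and $B$. Their centered contribution to $(S_k-u)/\sqrt k$ tends to $0$. The other $\varepsilon_j$ are independent of them. Their centered contribution to $(S_k-u)/\sqrt k$ is asymptotically $N(0,\sigma^2)$, by (5.1) and Lyapunov's theorem. Their contribution to $\Xi_k$ tends to $0$ in $L^1$ as $M\to\infty$, uniformly in $k$. This proves the first relation in (5.4).

For $|t|\ge k^{-1/2}$, all but $o(k)$ indices $j\in I$ satisfy $1/2\le c_I(j)\le2$ and $|\beta_k(j)|\le|t|/4$. For these indices $|t|/4\le|tc_I(j)+\beta_k(j)|\le3t_0$. The tilted laws of $\varepsilon$ are nonlattice. By compactness, their characteristic functions are bounded in modulus by $e^{-cy^2}$ for $|y|\le3t_0$, uniformly over bounded tilts. This proves the second relation.

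Let $h$ be continuous and integrable with compactly supported Fourier transform. Fourier inversion, (5.4) and dominated convergence yield
$$\sqrt{2\pi\sigma^2k}\;\mathbb E_{\mathbb Q}\big[h(S_k-u)e^{\mathrm i\Xi_k}\big]\to\int h(x)\,dx\;\mathbb Ee^{\mathrm i\Xi}.$$
Apply this to $h(x)=e^{\mathrm isx}h_0(x)$, $s\in\mathbb R$, where $h_0(x):=x^{-2}(\sin^2x+\sin^2\pi x)>0$. By Lévy's continuity theorem, the finite measures $\sqrt{2\pi\sigma^2k}\,h_0(x)\,\mathbb Q\{S_k-u\in dx,(A^k,B^k)\in\cdot\}$ converge weakly to $h_0(x)dx\,\mathbb P\{(A,B)\in\cdot\}$. Integrating $e^{-\kappa x}F/h_0$ and using $\theta\to\kappa$ proves (i).

(iii) Combine (i) with the case $J=I$ of (ii). ∎

Parts (i) and (ii) also give $\mathbb Ee^{\kappa A_p/2}\le Ce^{-\gamma|p|}$ and $\mathbb Ee^{\kappa B_q/2}\le Ce^{-\gamma|q|}$. So the series in the definition of $C_*$ converge a.s.

**Lemma 5.3.** *There is a function $\delta(u)\to0$ with $\delta(u)\ge u^{-1/4}$ such that the sets $\mathcal K(u):=\{k\in\mathbb N:|\mu k-u|\le\delta(u)u\}$ satisfy, for large $u$,*
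$$\sum_{k\notin\mathcal K(u)}\mathbb P\{S_k>u-\sqrt u\}\le e^{-\sqrt u}g(u).\tag{5.5}$$
*Moreover, as $u\to\infty$,*
$$g(u)\sim\kappa^{-1}\sum_{k\in\mathcal K(u)}p_k(u),\qquad\frac{g(u+x)}{g(u)}\to e^{-\kappa x}\quad(x\in\mathbb R).\tag{5.6}$$

*Proof.* Since $\lambda(\kappa/2)<0$, the function $g$ is finite. Lemma 5.2(iii) with $k=\lfloor u/\mu\rfloor$, together with (5.1), gives $g(u)\ge e^{-\kappa u-o(u)}$.

Fix $\delta\in(0,1)$ and choose $s\in(0,\kappa)$ so small that
$$(1-\delta)\lambda(\kappa+s)<(1-\delta/2)\mu s,\qquad(1+\delta)\lambda(\kappa-s)<-(1+\delta/2)\mu s .$$
Apply the exponential Markov inequality with parameter $\kappa+s$ if $\mu k<(1-\delta)u$, and with parameter $\kappa-s$ if $\mu k>(1+\delta)u$. By (5.1), the sum of $\mathbb P\{S_k>u-\sqrt u\}$ over these $k$ is at most $e^{-\kappa u-\delta su/2+o(u)}$. So (5.5) holds for each fixed $\delta$, and hence for some $\delta(u)$ tending to $0$ slowly enough.

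Lemma 5.2 holds along arbitrary sequences with $u/k\to\mu$, and therefore uniformly in $k\in\mathcal K(u)$. Summing part (iii) over $\mathcal K(u)$ gives (5.6). ∎

Thus $y\mapsto g(\log y)$ is regularly varying with index $-\kappa$. Consequently [5, Theorem 1.5.12], $(b_n)$ is regularly varying with index $1/\kappa$ and $ng(\log b_n)\to1$. We shall also use Potter's bounds [5, Theorem 1.5.6]: if $\kappa''<\kappa<\kappa'$, then $ce^{-\kappa'x}\le g(u+x)/g(u)\le Ce^{-\kappa''x}$ for all $x\ge0$ and all large $u$.

For $\ell\in\mathbb N$ define the stationary sequences
$$W_i:=\Big|\sum_{j=i}^{i+\ell-1}e^{S_{[i,j]}/2}\zeta_j\Big|^2,\qquad D_i:=\sum_{j=i}^{i+\ell-1}e^{S_{[i,j]}} .$$
Given the environment, $W_i$ is exponential with mean $D_i$. In the next proof a rare event is shared out among intervals by weights that sum to one, a device we take from Siegmund and Yakir [14].

**Lemma 5.4.** *We have $0<C_*<\infty$. If $u\to\infty$ and $2u/\mu\le\ell=O(u)$, then $H:=\sum_{i=1}^{\ell^2}W_i$ satisfies*
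$$\mathbb P\{H>e^u\}\sim C_*\,\ell^2g(u).$$

*Proof.* Let $\mathcal J$ be the family of the $\ell^3$ intervals $[i,j]$ with $1\le i\le\ell^2$ and $0\le j-i<\ell$. For $I\in\mathcal J$ put
$$w_I:=\frac{e^{2S_I}}{\sum_{J\in\mathcal J}e^{2S_J}},\qquad N_I:=\sum_{J\in\mathcal J}\big(1\wedge e^{(S_J-S_I)/2}\big)(1+|\zeta_{\max J}|).$$
Then
$$\mathbb P\{H>e^u\}=\sum_{I\in\mathcal J}\mathbb E[w_I;H>e^u].\tag{5.7}$$
With $S^*:=\max_{J\in\mathcal J}S_J$ we have $H\le e^{S^*}N_I^2$ and $w_I\le e^{2(S_I-S^*)}$. Hence
$$w_I\mathbf 1_{\{H>e^u\}}\le w_IH^2e^{-2u}\le e^{2(S_I-u)}N_I^4.\tag{5.8}$$

Let $u/3\le z\le u$ and $|I|=k\in\mathcal K(z)$. Since $(1\wedge e^{y/2})^4\le e^{\kappa y/2}$, Lemma 5.2(ii) and Minkowski's inequality give
$$\mathbb E[N_I^4;\,z<S_I\le z+1]\le Cp_k(z)\Big(\sum_{J\in\mathcal J}e^{-\gamma|I\triangle J|/4}\Big)^4\le Cp_k(z).\tag{5.9}$$
For the last step, note that an interval meeting $I=[i,j]$ has the form $[i+p,j+q]$ with $|I\triangle J|=|p|+|q|$, while all other intervals contribute at most $\ell^3e^{-\gamma k/4}$.

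For $|I|\notin\mathcal K(z)$ we use (5.5) and $\mathbb E[N_I^4\mid\omega]\le C\ell^{12}$. Altogether,
$$\sum_{I\in\mathcal J}\mathbb E[N_I^4;\,z<S_I\le z+1]\le C\ell^2g(z).$$

Fix $x_0\in\mathbb N_0$ and split (5.7) according to the value of $S_I$.

- By (5.8) and Potter's bound, the part with $u/2<S_I\le u-x_0$ is at most $Ce^{-(2-\kappa)x_0/2}\ell^2g(u)$.
- By (5.8) and $\mathbb Ee^{\kappa S_I}=e^{o(u)}$, the part with $S_I\le u/2$ is at most $e^{-(1+\kappa/2)u+o(u)}=o(g(u))$.
- The part with $S_I>u+x_0$ is at most $\ell^2g(u+x_0)\sim e^{-\kappa x_0}\ell^2g(u)$.

In particular, taking $x_0=0$, we get $\mathbb P\{H>e^u\}=O(\ell^2g(u))$.

It remains to treat the part with $-x_0<S_I-u\le x_0$. Fix $r\in\mathbb N$ and $\rho\in(0,1)$. At the cost of $o(\ell^2g(u))$ we keep only the intervals $I=[i,j]$ with $|I|\in\mathcal K(u)$ and $r<i\le\ell^2-r$. For these, all intervals $[i+p,j+q]$ with $|p|,|q|\le r$ belong to $\mathcal J$.

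Let $N_I'$ be the part of $N_I$ coming from the other members of $\mathcal J$. As in (5.9),
$$\sum_I\mathbb P\{N_I'>\rho,\ |S_I-u|\le x_0\}\le C(x_0)\rho^{-4}\big(e^{-\gamma r/2}+o(1)\big)\ell^2g(u).$$
Write $S_{[i+p,j+q]}-S_I=A^I_p+B^I_q$, where $(A^I,B^I)$ is the translate of $(A^{|I|},B^{|I|})$, and put
$$H_I:=\sum_{|p|\le r}e^{A^I_p}\Big|\sum_{|q|\le r}e^{B^I_q/2}\zeta_{j+q}\Big|^2,\qquad\Pi_I:=\sum_{|p|\le r}e^{2A_p^I}\sum_{|q|\le r}e^{2B_q^I}\ge1 .$$
On $\{N_I'\le\rho\}$ every $J$ occurring in $N_I'$ has $S_J<S_I$. Hence $|\sqrt{He^{-S_I}}-\sqrt{H_I}|\le\rho$ and $0\le w_I^{-1}-\Pi_I\le\rho$. On this event, therefore,
$$\frac{\mathbf 1\{\sqrt{H_I}-\rho>e^{-(S_I-u)/2}\}}{\Pi_I+\rho}\le w_I\mathbf 1_{\{H>e^u\}}\le\frac{\mathbf 1\{\sqrt{H_I}+\rho>e^{-(S_I-u)/2}\}}{\Pi_I}.$$

After averaging over $(\zeta_j)$, both bounds are bounded continuous functions of $(S_I-u,A^I,B^I)$. Apply Lemma 5.2(i), sum over $I$ and use (5.6). Then let $r\to\infty$, $\rho\to0$ and $x_0\to\infty$, in this order. With $\mathbf e$ a standard exponential variable independent of $(A,B)$, we obtain
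$$\lim\frac{\mathbb P\{H>e^u\}}{\ell^2g(u)}=\mathbb E\int_{\mathbb R}\kappa e^{-\kappa x}\,\frac{\mathbf 1\{e^x\,\mathbf e\sum_pe^{A_p}\sum_qe^{B_q}>1\}}{\sum_pe^{2A_p}\sum_qe^{2B_q}}\,dx=C_* .$$
This limit is clearly positive. It is finite because $\mathbb P\{H>e^u\}=O(\ell^2g(u))$. ∎

**Proof of Theorem 2.1.** Take $\ell:=\lceil L\log n\rceil$, where $L$ is a sufficiently large constant. We first show that $T_n$ can be replaced in (2.2) by $n+2\sum_{i=1}^nW_i$.

Fix $p$ with $\kappa/2<p<\kappa\wedge1$. By Jensen's inequality and subadditivity, $\mathbb EG_i^p$ and $\mathbb EW_i^p$ are at most $\sum_ke^{\lambda_k(p)}<\infty$. So $\sum_{i=1}^{n-1}G_i$ and $\sum_{i=1}^nW_i$ are $O_{\mathbb P}(n^{1/p})=o_{\mathbb P}(b_n^2)$.

Taken in decreasing order of $i$, the variables $U_i-G_i$ are conditionally centered with conditional variances $G_i$. Stopping before the total variance exceeds $z$ gives
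$$\mathbb P\Big\{\Big|\sum_{i=1}^{n-1}(U_i-G_i)\Big|>y\Big\}\le\frac z{y^2}+\mathbb P\Big\{\sum_{i=1}^{n-1}G_i>z\Big\}.$$
Hence $\sum(U_i-G_i)=o_{\mathbb P}(b_n)$.

Next, $\Upsilon_n:=\sum_{i=1}^n\sum_{j\ge i+\ell}e^{S_{[i,j]}/2}|\zeta_j|$ satisfies $\mathbb E\Upsilon_n^p\le Cne^{-c\ell}\to0$. The square roots of $\sum_{i=1}^{n-\ell}|R_i|^2$ and $\sum_{i=1}^{n-\ell}W_i$ differ by at most $\Upsilon_n$, so these sums differ by $o_{\mathbb P}(b_n)$. The terms with $i>n-\ell$ contribute $O_{\mathbb P}(\ell^{1/p})$. In view of Section 2.1, the replacement is justified.

Put $\eta:=1/200$ and $\tau:=b_nn^{-\eta}$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Decompose
$$W_i=W_i'+Y_i,\qquad W_i':=W_i\,\chi(D_i/\tau).$$
By (5.1), and by (5.2) with $\theta=2\kappa$ and $s=\kappa$,
$$\mathbb ED_i^\kappa\le n^{o(1)},\qquad\mathbb E(D_iD_{i'})^\kappa\le n^{o(1)}\quad\text{uniformly in }|i-i'|\ge\ell.\tag{5.10}$$
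Recall also that $b_n^\kappa=n^{1+o(1)}$.

Put $\Sigma_i:=\sum_{j=i}^{i+\ell-1}|\zeta_j|^2$. By the Cauchy–Schwarz inequality, $W_i\le D_i\Sigma_i$. Suppose the environment depends on a real parameter so that $|\partial S_{[i,j]}|\le\beta$ for $i\le j<i+\ell$. Then $|\partial D_i|\le\beta D_i$, and the same inequality gives
$$|\partial W_i'|\le C\beta\,\Sigma_i\,(D_i\wedge\tau),\qquad|\partial Y_i|\le C\beta\,\Sigma_iD_i\mathbf 1_{\{D_i\ge\tau\}}.\tag{5.11}$$

Let $\nu(dy):=C_*\kappa y^{-\kappa-1}dy$ on $(0,\infty)$. We shall prove that
$$\operatorname{Var}\sum_{i=1}^nW_i'=o(b_n^2),\tag{5.12}$$
and that, for suitable constants $e_n$ and every $t\in\mathbb R$,
$$\mathbb E\exp\Big(\mathrm it\Big(\frac1{b_n}\sum_{i=1}^nY_i-e_n\Big)\Big)\to\exp\int\big(e^{\mathrm ity}-1-\mathrm ity\mathbf 1_{\{y\le1\}}\big)\nu(dy).\tag{5.13}$$

*Proof of (5.12).* Let $\alpha_j$ be the $L^2$-norm of the change in $W_0'$ when $(\varepsilon_j,\zeta_j)$ is replaced by an independent copy. The Efron–Stein inequality [9] and Minkowski's inequality give
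$$\operatorname{Var}\sum_{i=1}^nW_i'\le\sum_j\Big(\sum_{i=1}^n\alpha_{j-i}\Big)^2\le n\Big(\sum_j\alpha_j\Big)^2.$$
For $0\le j<\ell$ we have $\alpha_j\le2\|W_0'\|_2\le C\|D_0\wedge\tau\|_2\le\tau^{1-\kappa/2}n^{o(1)}$.

For other $j$, only the change of $\varepsilon_j$ matters. Apply (5.11) with $\varepsilon_j$ as the parameter and $\beta=\beta_j:=\sum_{x=0}^{\ell-1}|c_{x-j}|\le C$. Let $D^\circ$ be the value of $D_0$ at $\varepsilon_j=0$. It is independent of $\varepsilon_j$ and its copy, and
$$e^{-C|\varepsilon_j|}D^\circ\le D_0\le e^{C|\varepsilon_j|}D^\circ .$$
Hence $\mathbb E(D^\circ)^\kappa\le C\,\mathbb ED_0^\kappa$, and
$$\alpha_j\le C\beta_j\ell\,\|D^\circ\wedge\tau\|_2\le\beta_j\tau^{1-\kappa/2}n^{o(1)}.$$
Since $\sum_j\beta_j\le C\ell$, the variance is at most $n^{1+o(1)}\tau^{2-\kappa}=b_n^2n^{-\eta(2-\kappa)+o(1)}$.

*Proof of (5.13).* We proceed in four steps.

*Step 1: deleting small coefficients.* Put $\hat c_j:=c_j\mathbf 1\{|c_j|>n^{-1/10}\}$. At most $Cn^{1/10}$ of these numbers are nonzero, and $\sum(c_j-\hat c_j)^2\le Cn^{-1/10}$. Define $\hat\xi_x,\hat D_i,\hat Y_i$ with $\hat c$ in place of $c$, keeping $a$, $\tau$ and all noise variables.

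Since $\Lambda(y)\le Cy^2$ for $|y|\le1$, we have $\mathbb E\exp(\pm n^{1/20}(\xi_x-\hat\xi_x))\le C$. So the complement of
$$\Omega_n:=\big\{|\xi_x-\hat\xi_x|\le n^{-1/30}\text{ and }|\zeta_x|\le\ell\text{ for all }|x|\le3n\big\}$$
has probability smaller than any power of $1/n$. Interpolate linearly between $\xi$ and $\hat\xi$, and use (5.11) with $\beta=\ell n^{-1/30}$. On $\Omega_n$, for $|i|\le2n$ and large $n$, this gives
$$\hat D_i<2D_i,\qquad\hat Y_i\le2\ell^3D_i,\qquad|Y_i-\hat Y_i|\le n^{-5\eta}D_i\mathbf 1_{\{D_i>\tau/2\}}.\tag{5.14}$$

By (5.10), with probability tending to one, all $D_i$ with $1\le i\le n$ are at most $b_nn^\eta$, and at most $n^{2\eta}$ of them exceed $\tau/2$. Therefore $\sum_{i=1}^n|Y_i-\hat Y_i|=o_{\mathbb P}(b_n)$.

*Step 2: clusters.* Call a site $i$ *marked* if $\hat D_i>\tau$. At unmarked sites $\hat Y_i=0$. By (5.10) and (5.14), for large $n$ and $|i|,|i'|\le2n$ with $|i-i'|\ge\ell$,
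$$\mathbb P\{i\text{ is marked}\}\le n^{-1+2\eta},\qquad\mathbb P\{i\text{ and }i'\text{ are marked}\}\le n^{-2+4\eta}.\tag{5.15}$$

Call $i$ a *leader* if it is marked and no site of $(i-\ell,i)$ is marked. Put
$$Z_i:=\mathbf 1\{i\text{ is a leader}\}\sum_{i'=i}^{i+\ell-1}\hat Y_{i'} .$$
Call an interval *clean* if it contains no two marked sites whose distance lies in $[\ell,2\ell]$. In a clean interval the marked sites form clusters of diameter less than $\ell$, which are more than $2\ell$ apart. Thus, if $[1-2\ell,m+2\ell]$ is clean, then
$$\sum_{i=1}^{m-\ell}Z_i\le\sum_{i=1}^m\hat Y_i\le\sum_{i=1-\ell}^mZ_i.\tag{5.16}$$
Taking $m=n$ and using (5.15), we see that $\sum_{i=1}^n\hat Y_i=\sum_{i=1}^nZ_i$ with probability tending to one.

*Step 3: the law of one cluster.* Take $m=\ell^2$ and $\hat H:=\sum_{i=1}^m\hat Y_i$. Outside an event of probability at most $Cm^2n^{-2+4\eta}$, any two marked sites of $[1-2\ell,m+2\ell]$ are at distance less than $\ell$. Then (5.16) holds and at most one of the $Z_i$ in it is nonzero. So, for all $y>0$,
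$$(m-\ell)\mathbb P\{Z_1>y\}-n^{-3/2}\le\mathbb P\{\hat H>y\}\le(m+\ell)\mathbb P\{Z_1>y\}+n^{-3/2}.$$

Let $b_nn^{-\eta/2}\le y\le b_nn^\eta$. Then $g(\log y)=y^{-\kappa}n^{o(1)}$, which is much larger than $n^{-3/2}$. On $\Omega_n$ we have $|H-\hat H|\le2m\ell^3\tau+n^{-5\eta}\sum_{i=1}^mD_i$. By (5.10),
$$\mathbb P\{|H-\hat H|>yn^{-\eta/4}\}\le\mathbb P(\Omega_n^c)+\mathbb P\Big\{\sum_{i=1}^mD_i>yn^{4\eta}\Big\}=o(g(\log y)).$$
Lemma 5.4 and (5.6) now give $\mathbb P\{Z_1>y\}\sim C_*g(\log y)$, uniformly in this range of $y$.

Let $\nu_n(dy):=n\,\mathbb P\{Z_1/b_n\in dy\}$ on $(0,\infty)$. For any $\kappa''<\kappa<\kappa'$ and large $n$,
$$\nu_n(y,\infty)\to\nu(y,\infty)\ \ (y>0),\qquad\nu_n(y,\infty)\le\begin{cases}Cy^{-\kappa'},&0<y\le1,\\ Cy^{-\kappa''},&1\le y\le n^\eta.\end{cases}\tag{5.17}$$
For $y\ge n^{-\eta/2}$ these estimates follow from Potter's bounds. For smaller $y$, note that $\mathbb E[Z_1^\kappa;\Omega_n]\le n^{o(1)}$ by (5.10) and (5.14). Hence $\nu_n(y,\infty)\le n^{o(1)}y^{-\kappa}\le y^{-\kappa'}$.

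*Step 4: Poisson approximation.* We use a characteristic function version of the Chen–Stein argument [3]. The variable $Z_i$ depends only on the pairs $(\varepsilon_j,\zeta_j)$ with $j\in i+\mathcal N$, where $\mathcal N$ is a deterministic set of at most $C\ell n^{1/10}$ integers. So $Z_i$ is independent of the family $(Z_{i'})_{i'\notin\mathcal N_i}$, where $\mathcal N_i:=i+\mathcal N-\mathcal N$ has at most $C\ell^2n^{1/5}$ elements.

Put $f_i:=e^{\mathrm itZ_i/b_n}-1$ and $\Phi(s):=\mathbb E\prod_{i=1}^n(1+sf_i)$ for $s\in[0,1]$. All factors have modulus at most one. In the $i$th term of $\Phi'(s)$, remove the factors indexed by $\mathcal N_i$, factorize the expectation, and then restore the factors. With all indices in $[1,n]$, this gives
$$|\Phi'(s)-n\mathbb Ef_1\,\Phi(s)|\le\sum_i\sum_{i'\in\mathcal N_i\setminus\{i\}}\mathbb E|f_if_{i'}|+\sum_i\sum_{i'\in\mathcal N_i}\mathbb E|f_i|\,\mathbb E|f_{i'}| .$$
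Distinct leaders are at distance at least $\ell$. So by (5.15) the right-hand side is at most $C\ell^2n^{-4/5+4\eta}\to0$. Since $\operatorname{Re}\mathbb Ef_1\le0$ and $\Phi(0)=1$, it follows that
$$\mathbb E\exp\Big(\frac{\mathrm it}{b_n}\sum_{i=1}^nZ_i\Big)=\Phi(1)=\exp\int(e^{\mathrm ity}-1)\,\nu_n(dy)+o(1).$$
Together with (5.17) for some $\kappa'<2$, and with Steps 1 and 2, this proves (5.13) with $e_n:=\int_{(0,1]}y\,\nu_n(dy)$.

*Proof of (a).* By (5.12) and (5.13), the variables $(T_n-n-2n\mathbb EW_1'-2b_ne_n)/b_n$ converge in distribution to a translate of $\mathcal S$. This settles the case $\kappa=1$.

If $\kappa<1$, then $n=o(b_n)$ and $n\mathbb EW_1'\le n^{1+o(1)}\tau^{1-\kappa}=o(b_n)$. Further, $e_n\to\int_{(0,1]}y\,\nu(dy)$ by (5.17) with $\kappa'<1$. This gives (2.2).

Let $\kappa>1$. By (1.1), $0\le 1/v-1-2\mathbb EW_1\le Ce^{-c\ell}=o(1/n)$. It therefore suffices to show that
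$$\frac n{b_n}\mathbb EY_1-e_n\to\int_{(1,\infty)}y\,\nu(dy).$$
The second moments of $Y_1,\hat Y_1,Z_1$ are at most $e^{C\ell}$, so $\Omega_n^c$ is negligible in their means. By (5.14),
$$\mathbb E|Y_1-\hat Y_1|\le n^{-5\eta+o(1)}\tau^{1-\kappa}=o(b_n/n).$$

By stationarity, $\mathbb EZ_1$ is the mean of $\hat Y_1$ times the number of leaders in $(1-\ell,1]$. This number is at most one. It equals one if site $1$ is marked and $[1-2\ell,1]$ is clean. By Hölder's inequality and (5.15),
$$0\le\mathbb E\hat Y_1-\mathbb EZ_1\le n^{(-2+4\eta)(1-1/\kappa)+o(1)}=o(b_n/n).$$
Hence $n\mathbb EY_1/b_n-e_n=\int_{(1,\infty)}y\,\nu_n(dy)+o(1)$.

The last integral has the required limit. Indeed, we can use (5.17) with $\kappa''>1$, and $\mathbb E[Z_1^\kappa;\Omega_n]\le n^{o(1)}$ yields
$$\int_{n^\eta}^\infty\nu_n(y,\infty)\,dy\le n^{-\eta(\kappa-1)+o(1)}\to0.$$

*Proof of (b).* By stationarity of the environment and the strong Markov property,
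$$\mathbb P\{T_{n+r}\le t\}-\mathbb P\{\inf_sX_s\le-r\}\le\mathbb P\{X_t\ge n\}\le\mathbb P\{T_n\le t\}.$$
The subtracted term tends to $0$ as $r\to\infty$.

If $\kappa<1$, take $x>0$ and $n=\lceil x/g(\log t)\rceil$. Then $b_n/t\to x^{1/\kappa}$, so $\mathbb P\{X_t\ge n\}\to\mathbb P\{\mathcal S\le x^{-1/\kappa}\}$.

If $\kappa>1$, take $x\in\mathbb R$ and $n=\lceil vt+xb_t\rceil$. Then $(t-n/v)/b_n\to-xv^{-1-1/\kappa}$, so $\mathbb P\{X_t\ge n\}\to\mathbb P\{-v^{1+1/\kappa}\mathcal S\ge x\}$.

*Proof of (c).* By Taylor's formula and (5.1), uniformly in $k\in\mathcal K(u)$,
$$p_k(u)=e^{\lambda_k(\kappa)-\kappa u}q_k(u),\qquad q_k(u)=\frac1{\sqrt{2\pi\sigma^2k}}\exp\Big(-(1+o(1))\frac{(u-\lambda_k'(\kappa))^2}{2\sigma^2k}\Big),$$
where $\lambda_k'(\kappa)=\mu k+O(\Delta(u))$. Let $I=[1,k]$. If $j$ is at distance $r$ from $\{1,k\}$, then
$$|c_I(j)-\mathbf 1_I(j)|\le\sum_{|i|\ge r}|c_i| .$$

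Suppose that $\sum|jc_j|<\infty$. Then $\Delta$ is bounded, and $\sum_{k\in\mathcal K(u)}q_k(u)\to1/\mu$ as a Riemann sum. Since $\lambda(0)=\lambda(\kappa)=0$, the last display allows dominated convergence in $\lambda_k(\kappa)=\sum_j\lambda(\kappa c_I(j))$, separately for $j\le k/2$ and $j>k/2$. Thus
$$\lambda_k(\kappa)\to z_*:=\sum_j\lambda(\kappa c_{[1,\infty)}(j))+\sum_j\lambda(\kappa c_{(-\infty,0]}(j))\in\mathbb R .$$
By (5.6), $g(u)\sim e^{z_*-\kappa u}/(\kappa\mu)$. Hence $b_n\sim(e^{z_*}n/(\kappa\mu))^{1/\kappa}$.

Now suppose that $\sum|jc_j|=\infty$, so that $\Delta(k)\to\infty$. For every $r$, the pointwise bound on $c_I-\mathbf 1_I$ and (5.3) give
$$\|c_I-\mathbf 1_I\|_2^2\le Cr+2\Delta(k)\sum_{|i|\ge r}|c_i| .$$
So this squared norm is $o(\Delta(k))$. Also,
$$\sum_{j\notin I}c_I(j)=\sum_{j\in I}(1-c_I(j))=\Theta(k).$$
Expand $\lambda(\kappa c_I(j))$ to first order around $\kappa\mathbf 1_I(j)$, using $\lambda'(0)=-a$ and $\lambda'(\kappa)=\mu$. This gives
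$$\lambda_k(\kappa)=-\kappa(a+\mu)\Theta(k)+o(\Delta(k)).\tag{5.18}$$

Further,
$$c\,e^{-C\Delta(u)^2/u}\le\sum_{k\in\mathcal K(u)}q_k(u)\le C\big(1+\Delta(u)/\sqrt u\big),$$
where the lower bound comes from the terms with $|\mu k-u|\le\sqrt u$. So the logarithm of this sum is $o(\Delta(u))$. By concavity, $|\Theta(k)-\Theta(k')|\le|\Delta(k)-\Delta(k')|=o(\Delta(k))$ whenever $k'\sim k$. Therefore (5.6) and (5.18) yield
$$\log g(u)=-\kappa u-\kappa(a+\mu)\Theta(u/\mu)+o(\Delta(u/\mu)).$$
Take $u=\log b_n$. Then $\log g(u)=-\log n+o(1)$ and $u/\mu\sim k_n$, which proves (2.3). ∎
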